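\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\T}{{\rm T}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lipa}{{\rm lip}_a}
\newcommand{\spt}{{\rm spt}}
\newcommand{\Cat}{{\rm CAT}(\kappa)}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Der}{{\rm Der}^{2,2}(\Y;\mu)}
\newcommand{\Prob}{\mathscr P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
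\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A metric characterization of universal infinitesimal Hilbertianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the complete metric spaces $(\Y,\sfd)$ such that $W^{1,2}(\Y,\sfd,\mu)$ is a Hilbert space for every Radon measure $\mu$ that is finite on bounded sets. They are the spaces whose compact subsets carry a Borel Riemannian metric computing the speed of every Lipschitz curve. Equivalently, they are the spaces whose compact subsets admit angles obeying the spherical triangle inequalities.

The Riemannian metric is obtained from a minimax argument that produces upper gradients independent of the measure. We also prove that the class contains all $\RCD(K,\infty)$ spaces and is closed under passing to the $2$-Wasserstein space.
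\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric measure space is \emph{infinitesimally Hilbertian} \cite{Gig15} when its Sobolev space $W^{1,2}$ is Hilbert. A complete metric space $(\Y,\sfd)$ is \emph{universally infinitesimally Hilbertian} (UIH) when this happens for every Radon measure $\mu$ on $\Y$ that is finite on bounded sets. The latter property depends on the distance alone, so one would like to recognize it without mentioning measures or Sobolev functions.

Di Marino, Gigli, Pasqualetto and Soultanis \cite{DGPS} proved that locally $\Cat$ spaces are UIH. The same is known for Riemannian and sub-Riemannian manifolds \cite{LP,LLP}, and for Wasserstein spaces over Riemannian manifolds and Hilbert spaces \cite{FSS}. The most general sufficient condition we are aware of is due to N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS}. It asks that blow-ups of curves split off a line in suitable tangents, and it covers Alexandrov spaces and $\RCD(K,N)$ spaces with $N<\infty$. The same paper shows that the Euclidean tangent property (ET) of Lytchak and Wenger is necessary. Lytchak and Soultanis \cite{LS} recently proved that (ET) is also sufficient for surfaces with locally finite area. It is not sufficient in general, as sub-Finsler Heisenberg groups show.

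\bigskip

Here we give conditions that are necessary and sufficient in every complete metric space. Put $\dist_y:=\sfd(\cdot,y)$, and let $\gamma$ be a Lipschitz curve with metric speed $|\dot\gamma_t|$. For a.e.\ $t$ with $|\dot\gamma_t|>0$, define the angle $\alpha_y(t)\in[0,\pi]$ between $\gamma$ and the direction of $y$ by
\[
(\dist_y\circ\gamma)'_t=-|\dot\gamma_t|\cos\alpha_y(t).
\]
We say that a metric space $\Z$ \emph{admits angles} if for all $y,z\in\Z$ there is a Borel function $\theta:\Z\to[0,\pi]$ such that every Lipschitz curve $\gamma$ in $\Z$ satisfies
\begin{equation}\label{eq:angles}
|\alpha_y(t)-\alpha_z(t)|\le\theta(\gamma_t)\le\min\big\{\alpha_y(t)+\alpha_z(t),\,2\pi-\alpha_y(t)-\alpha_z(t)\big\}
\end{equation}
for a.e.\ $t$ with $|\dot\gamma_t|>0$. In other words, the three angles are the side lengths of a spherical triangle.

A \emph{Borel Riemannian metric} on $\Z$ consists of Lipschitz coordinates $\Phi=(f_n)_{n\in\N}$ and a Borel field of Hilbert spaces $(\T_x,\|\cdot\|_x)$, with $\T_x\subset\R^\N$, such that every Lipschitz curve $\gamma$ in $\Z$ satisfies
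\begin{equation}\label{eq:riem}
|\dot\gamma_t|=\big\|(\Phi\circ\gamma)'_t\big\|_{\gamma_t}\qquad\text{for a.e.\ }t.
\end{equation}
The details are in Definition \ref{def:riem}.

\begin{theorem}[Characterization of UIH spaces]\label{main}
For a complete metric space $(\Y,\sfd)$ the following are equivalent:
\begin{itemize}
\item[(1)] $\Y$ is universally infinitesimally Hilbertian.
\item[(2)] Every compact subset of $\Y$ admits angles.
\item[(3)] Every compact subset of $\Y$ carries a Borel Riemannian metric.
\item[(4)] For some $p\in(1,\infty)$, or equivalently for all of them, the following holds. For every Radon measure $\mu$ that is finite on bounded sets, the minimal $p$-weak upper gradients of all $f,g\in W^{1,p}(\Y,\sfd,\mu)$ satisfy
\begin{equation}\label{eq:par}
|D(f+g)|^2+|D(f-g)|^2=2|Df|^2+2|Dg|^2\qquad\mu\text{-a.e.}
\end{equation}
\end{itemize}
\end{theorem}

It is asked in \cite{NPS} whether $\RCD(K,\infty)$ spaces, for which the splitting theorem fails, are UIH. The authors of \cite{NPS} also expect the Wasserstein space over any compact Alexandrov space to be UIH. We settle both questions, the second for an arbitrary separable base.

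\begin{theorem}[New classes of UIH spaces]\label{main2}\
\begin{itemize}
\item[(a)] If $(\Y,\sfd,\mm)$ is an $\RCD(K,\infty)$ space with $\spt\,\mm=\Y$, then $\Y$ is UIH.
\item[(b)] A complete separable space $\Y$ is UIH if and only if $(\Prob_2(\Y),W_2)$ is UIH.
\item[(c)] Countable $\ell^2$-products of UIH spaces are UIH. So is every complete space that admits a length-preserving Lipschitz map into a UIH space.
\end{itemize}
\end{theorem}

A few remarks put these statements in context.
\begin{itemize}
\item[i)] In a $\Cat$ space the Alexandrov angle satisfies \eqref{eq:angles}. So the main theorem of \cite{DGPS} is a special case of $(2)\Rightarrow(1)$; see Subsection \ref{se:cat}. Sub-Riemannian manifolds satisfy (3), with smooth coordinates and the sub-Riemannian norm.

\item[ii)] No condition on the tangents of $\Y$ alone can be equivalent to (1). Indeed, let $\omega(t):=t\log(e+1/t)$ and equip $\R^2$ with the distance $\omega(\|x-y\|_1)$. This space has no non-constant rectifiable curves, so it is UIH. Yet it has the same tangents as $(\R^2,\|\cdot\|_1)$, which is not UIH.

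\item[iii)] It matters that \eqref{eq:riem} concerns the metric speed of $\sfd$. A distance that is merely induced by a discontinuous Riemannian tensor can fail to be infinitesimally Hilbertian \cite{Ryb}.

\item[iv)] For a fixed measure, Mondino \cite{Mon} defined angles almost everywhere through differentials of distance functions; see also \cite{HM}. The function $\theta$ in \eqref{eq:angles} is chosen once and serves all curves, hence all measures. In this respect it resembles the tangent fields to planar null sets of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

\item[v)] Parts (a) and (b) of Theorem \ref{main2} use only the elementary test of Lemma \ref{le:test}, which lies behind $(2)\Rightarrow(1)$. Theorem \ref{main} then supplies the compact subsets of these spaces with angles and Riemannian metrics.
\end{itemize}

\bigskip

The main point in the proof of Theorem \ref{main} is an exchange of quantifiers. Under (1), each measure $\mu$ yields a Gram matrix of gradients, defined $\mu$-a.e., and we need one Borel field of matrices that works along every curve. Theorem \ref{thm:select} performs this exchange for any compact set of pointwise constraints on weak gradients. Its proof combines a minimax argument with the Borel--Cantelli lemma. This is a version, for several families of measures, of Rainwater's lemma \cite{Rai}, which Bate \cite{Bate} and Alberti--Marchese \cite{AM} used to construct Alberti representations.

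For $(3)\Rightarrow(1)$ we follow \cite{DGPS} and decompose derivations into curves by the superposition principle \cite{PS}. We apply that principle to a modified distance, which forces the velocities of the curves to be parallel.

For locally compact spaces the construction is global. It gives an analogue, with no curvature assumption, of the embedding of the tangent module in \cite[Theorem 1.2]{DGPS}.

\begin{theorem}[One bundle for all measures]\label{main3}
Let $\Y$ be a complete, separable, locally compact UIH space, and let $(y_n)\subset\Y$ be dense. Then $\Y$ carries a Borel Riemannian metric with coordinates $\Phi=(\dist_{y_n})_n$. For every Radon measure $\mu$ that is finite on bounded sets, the map $b\mapsto(b(\dist_{y_n}))_n$ on derivations induces a linear embedding of the tangent module $L^2(\T\Y;\mu)$ into the $L^2(\mu)$-sections of $(\T_x)_{x\in\Y}$. This embedding preserves the pointwise norm.
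\end{theorem}

We do not know whether local compactness can be dropped from Theorem \ref{main3}. It is not needed in Theorems \ref{main} and \ref{main2}.

\section{Angles and Riemannian metrics on metric spaces}

\subsection{Velocity of Lipschitz curves}
Curves are Lipschitz and defined on compact intervals. If the closure of $\{y_n\}_n$ contains the image of $\gamma$, then
\begin{equation}\label{eq:speed}
|\dot\gamma_t|=\sup_n(\dist_{y_n}\circ\gamma)'_t=\sup_n\big[-(\dist_{y_n}\circ\gamma)'_t\big]\qquad\text{for a.e.\ }t;
\end{equation}
see the proof of \cite[Theorem 1.1.2]{AGS08}. A Borel function $\rho\ge0$ is an \emph{upper gradient} of a Lipschitz function $f$ if $|(f\circ\gamma)'_t|\le\rho(\gamma_t)|\dot\gamma_t|$ a.e., for every curve $\gamma$. One example is the asymptotic Lipschitz constant $\lipa f(x):=\inf_{r>0}\Lip(f|_{B_r(x)})$.

\begin{lemma}[Angles as upper gradients]\label{le:sphere}
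A Borel function $\theta:\Z\to[0,\pi]$ satisfies \eqref{eq:angles} along all curves if and only if $(a^2+b^2+2ab\cos\theta)^{1/2}$ is an upper gradient of $a\,\dist_y+b\,\dist_z$ for all $a,b\in\R$.
\end{lemma}
\begin{proof}
It is enough to consider rational $a,b$, so the exceptional set of times can be taken independent of them. At a time of positive speed, the second condition reads
\[
(a\cos\alpha_y+b\cos\alpha_z)^2\le a^2+b^2+2ab\cos\theta\qquad\forall a,b.
\]
This is equivalent to $|\cos\theta-\cos\alpha_y\cos\alpha_z|\le\sin\alpha_y\sin\alpha_z$, that is, to $\cos(\alpha_y+\alpha_z)\le\cos\theta\le\cos(\alpha_y-\alpha_z)$. The last two inequalities are \eqref{eq:angles}.
\end{proof}

\subsection{Borel Riemannian metrics}
Let $c_{00}$ be the space of finitely supported real sequences, and let $c_{00}(\Q)$ consist of the rational ones. For a real symmetric matrix $G=(G^{mn})_{m,n\in\N}$ and $c\in c_{00}$, put $G(c):=\sum G^{mn}c_mc_n$.

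\begin{definition}[Borel Riemannian metric]\label{def:riem}
Let $\Phi=(f_n)_n$ be a sequence of Lipschitz functions on a metric space $\Z$. Let $x\mapsto G_x$ be a field of positive semidefinite symmetric matrices with Borel entries. For $v\in\R^\N$ set
\[
\|v\|_x:=\sup\{c\cdot v\,:\,c\in c_{00},\ G_x(c)<1\},\qquad\T_x:=\{v\,:\,\|v\|_x<\infty\}.
\]
We call $(\Phi,G)$ a Borel Riemannian metric if \eqref{eq:riem} holds for every curve, the derivative being taken coordinatewise.
\end{definition}

The space $\T_x$ is the dual of the semi-inner-product space $(c_{00},G_x)$, so it is a Hilbert space. The supremum can be restricted to $c_{00}(\Q)$, so $(x,v)\mapsto\|v\|_x$ is Borel.

We denote by $\mathcal G$ the set of positive semidefinite symmetric matrices whose diagonal entries equal $1$. It is compact for entrywise convergence.

\begin{lemma}\label{le:corr}
Let $(y_n)$ be dense in $\Z$, let $\Phi:=(\dist_{y_n})_n$, and let $G:\Z\to\mathcal G$ be Borel. Suppose that $G(c)^{1/2}$ is an upper gradient of $c\cdot\Phi$ for every $c\in c_{00}(\Q)$. Then $(\Phi,G)$ is a Borel Riemannian metric, and $\theta:=\arccos G^{12}$ satisfies \eqref{eq:angles} for the points $y_1,y_2$.
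\end{lemma}
\begin{proof}
Let $v:=(\Phi\circ\gamma)'_t$. The assumption gives $\|v\|_{\gamma_t}\le|\dot\gamma_t|$ for a.e.\ $t$. Since $G^{nn}=1$, we also have $\|v\|_{\gamma_t}\ge\sup_n|v_n|=|\dot\gamma_t|$ by \eqref{eq:speed}. The second claim follows from Lemma \ref{le:sphere}.
\end{proof}

\section{Metric measure spaces}

\subsection{The Sobolev space $W^{1,p}(\Y,\sfd,\mu)$}
Let $\Y$ be complete, let $\mu$ be a Radon measure that is finite on bounded sets, and let $p,q\in(1,\infty)$ be conjugate exponents. Write $\e_t(\gamma):=\gamma_t$. A \emph{test plan} is a Radon probability measure $\ppi$ on $C([0,1];\Y)$ that is concentrated on absolutely continuous paths and satisfies
\[
\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi<\infty,\qquad(\e_t)_*\ppi\le C\mu\quad\text{for some $C$ and all $t$}.
\]
A function $f\in L^p(\mu)$ belongs to $W^{1,p}(\Y,\sfd,\mu)$ if there is $\rho\in L^p(\mu)$ such that, for every test plan $\ppi$,
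\[
|f(\gamma_1)-f(\gamma_0)|\le\int_0^1\rho(\gamma_t)|\dot\gamma_t|\,\d t\qquad\text{for $\ppi$-a.e.\ }\gamma.
\]
The least such $\rho$ is denoted by $|Df|$, or by $|Df|_\mu$ if the measure has to be specified. Test plans live on paths in the separable set $\spt\,\mu$. Hence nothing changes if $\Y$ is replaced by a closed subset on which $\mu$ is concentrated; compare \cite[Section 7]{DGPS}.

We use the following facts from \cite{AGS13} and \cite[Chapter 2]{Gig18}.
\begin{itemize}
\item[(S1)] If $f-g$ is constant on a Borel set, then $|Df|=|Dg|$ a.e.\ on that set. If $f$ is Lipschitz, then $|Df|\le\rho$ a.e.\ for every upper gradient $\rho\in L^p(\mu)$ of $f$.
\item[(S2)] If $f_n\to f$ and $|Df_n|\rightharpoonup\rho$ in $L^p(\mu)$, then $f\in W^{1,p}$ and $|Df|\le\rho$.
\item[(S3)] For each $f\in W^{1,p}$ there are bounded Lipschitz functions $f_n$ such that $f_n\to f$ and $\lipa f_n\to|Df|$ in $L^p(\mu)$.
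\item[(S4)] $W^{1,2}$ is Hilbert if and only if \eqref{eq:par} holds for all $f,g\in W^{1,2}$.
\end{itemize}
Closed convex sets are weakly closed, so (S2) gives the following. If $f_n\to f$, $g_n\to g$ and $w_n\to w$ in $L^p(\mu)$, then
\begin{equation}\label{eq:lsc}
|Df_n|^2+|Dg_n|^2\le w_n^2\quad\forall n\qquad\Longrightarrow\qquad|Df|^2+|Dg|^2\le w^2.
\end{equation}

We say that $\Y$ has \emph{property $({\rm H}_p)$} if \eqref{eq:par} holds in $W^{1,p}(\Y,\sfd,\mu)$ for every $\mu$. This property passes to closed subsets. By (S4), $({\rm H}_2)$ is the same as UIH.

\subsection{Testing on distance functions}
Reducing a question on Sobolev functions to distance functions is an idea also used in \cite{DGPS,FSS}. We need it in the following form.

\begin{lemma}[Two-point test]\label{le:test}
Let $\mu$ be a finite measure on a compact space $\Z$, and let $p\in(1,\infty)$. Suppose that for all $y,z\in\Z$ and $a,b>0$ we have
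\begin{equation}\label{eq:test}
|D(a\,\dist_y+b\,\dist_z)|^2+|D(a\,\dist_y-b\,\dist_z)|^2\le2a^2+2b^2\qquad\mu\text{-a.e.}
\end{equation}
Then \eqref{eq:par} holds for all $f,g\in W^{1,p}(\Z,\sfd,\mu)$.
\end{lemma}
\begin{proof}
Write $Q(f,g):=|D(f+g)|^2+|D(f-g)|^2$. Let $f$ be $a$-Lipschitz, $g$ be $b$-Lipschitz and $(y_i)$ be dense. Then $f$ and $g$ are the uniform limits of
\[
f_n:=\min_{i\le n}\big(f(y_i)+a\,\dist_{y_i}\big),\qquad g_n:=\min_{i\le n}\big(g(y_i)+b\,\dist_{y_i}\big).
\]
By \eqref{eq:test} and locality, $Q(f_n,g_n)\le2a^2+2b^2$. So \eqref{eq:lsc} gives $Q(f,g)\le2\Lip(f)^2+2\Lip(g)^2$.

Apply this to McShane extensions of $f|_B$ and $g|_B$, with $B$ ranging over a countable base of open sets. Locality then yields $Q(f,g)\le2(\lipa f)^2+2(\lipa g)^2$ a.e. By (S3) and \eqref{eq:lsc}, we get $Q(f,g)\le2|Df|^2+2|Dg|^2$ for all Sobolev functions $f,g$. The same inequality for the pair $f+g$, $f-g$ is the reverse one.
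\end{proof}

\subsection{Derivations and the superposition principle}
Now let $\Y$ be complete and separable. As in \cite[Section 5]{DGPS}, $\Der$ is the space of derivations $b$ whose pointwise norm $|b|$ and divergence both lie in $L^2(\mu)$. It is stable under multiplication by Lipschitz functions with bounded support.

The following results of \cite{DGPS} involve no curvature assumption. In (D1)--(D3), the derivation $b\in\Der$ has bounded support and acts on all Lipschitz functions.
\begin{itemize}
\item[(D1)] We have $|b(f)|\le\Lip(f)|b|$, and $|b|=\sup_nb(\dist_{y_n})$ for every dense sequence $(y_n)$ (Lemma 5.3 and Proposition 5.5).
\item[(D2)] We have $b(f)=b(g)$ a.e.\ on $\{f=g\}$. If $f_k\to f$ pointwise with bounded Lipschitz constants, then $b(f_k)\rightharpoonup b(f)$ in $L^2(\mu)$ (Lemma 5.4 and the discussion after it).
\item[(D3)] There is a finite measure $\ppi$ on Lipschitz curves such that, with $\hat\ppi:=\ppi\times\mathcal L^1|_{[0,1]}$ and $\e(\gamma,t):=\gamma_t$,
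\[
b(f)\,\mu=\e_*\big((f\circ\gamma)'_t\,\hat\ppi\big)\quad\text{for all Lipschitz }f,\qquad|b|\,\mu=\e_*\big(|\dot\gamma_t|\,\hat\ppi\big).
\]
This is Lemma 6.1 together with Theorem 4.9, and it rests on \cite{PS}.
\item[(D4)] If $|\cdot|$ satisfies the parallelogram identity on $\Der$, then $W^{1,2}(\Y,\sfd,\mu)$ is Hilbert. In that case $L^2(\T\Y;\mu)$ is the completion of $\Der$ for the norm $\||b|\|_{L^2(\mu)}$ (Propositions 5.10 and 6.5; see also \cite[Theorem 3.1]{NPS}).
\end{itemize}

\begin{proposition}[Norm of a derivation]\label{prop:der}
Let $\Y$ be complete and separable, with a Borel Riemannian metric $(\Phi,G)$. Then for every $\mu$ and every $b\in\Der$ we have
\[
|b|(x)=\|b(\Phi)(x)\|_x\qquad\text{for $\mu$-a.e.\ }x,
\]
where $b(\Phi):=(b(f_n))_n$. In particular, $\Y$ is UIH.
\end{proposition}
\begin{proof}
Multiplying by cut-off functions, we may assume that $b$ has bounded support. Replacing $f_n$ by $\eps_nf_n$ and $G^{mn}$ by $\eps_m\eps_nG^{mn}$, with $\eps_n>0$, affects neither the hypothesis nor the claim. So we may assume that $\sum_n\Lip(f_n)^2\le1$. After subtracting constants, $\Phi$ is then a $1$-Lipschitz map into $\ell^2$. Let $u:\Y\to\ell^2$ be a Borel representative of $b(\Phi)$.

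\textsc{Change of distance.} Put $\sfd'(x,y):=\sfd(x,y)+\|\Phi(x)-\Phi(y)\|_2$. Since $\sfd\le\sfd'\le2\sfd$, $b$ is also a derivation with divergence for $\sfd'$. Call $|b|'$ its pointwise norm for this distance.

The function $\|\Phi-\Phi(y)\|_2$ is a pointwise limit of finite maxima of functions $c\cdot(\Phi-\Phi(y))$, with $c\in c_{00}$ and $\|c\|_2\le1$. By (D2), it follows that $b(\|\Phi-\Phi(y)\|_2)\le\|u\|_2$. Hence (D1), applied to $\sfd'$, gives $|b|'\le|b|+\|u\|_2$.

\textsc{Parallel velocities.} Apply (D3) in $(\Y,\sfd')$, and set $v(\gamma,t):=(\Phi\circ\gamma)'_t\in\ell^2$. The $\sfd'$-speed of a curve is $|\dot\gamma_t|+\|v\|_2$, where $|\dot\gamma_t|$ is its $\sfd$-speed. Thus the measures $m_1:=\e_*(|\dot\gamma_t|\hat\ppi)$ and $m_2:=\e_*(\|v\|_2\hat\ppi)$ satisfy
\begin{equation}\label{eq:masses}
m_1+m_2=|b|'\mu\le(|b|+\|u\|_2)\,\mu.
\end{equation}
We have $b(\dist_y)\mu\le m_1$ for every $y$, so (D1) for $\sfd$ gives $|b|\mu\le m_1$. Next, put $\xi:=u/\|u\|_2$ where $u\ne0$ and $\xi:=0$ elsewhere. Since $u\mu=\e_*(v\hat\ppi)$, we have
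\[
\|u\|_2\,\mu=\e_*\big(\langle\xi(\gamma_t),v\rangle\hat\ppi\big)\le m_2.
\]
By \eqref{eq:masses}, both inequalities are equalities. Therefore $m_1=|b|\mu$, $m_2=\|u\|_2\mu$, and $v=\|v\|_2\,\xi(\gamma_t)$ holds $\hat\ppi$-a.e.

\textsc{Conclusion.} By \eqref{eq:riem}, $|\dot\gamma_t|=\|v\|_2\|\xi(\gamma_t)\|_{\gamma_t}$ holds $\hat\ppi$-a.e., with the convention $0\cdot\infty=0$. Pushing forward by $\e$, we get
\[
|b|(x)=\|u(x)\|_2\|\xi(x)\|_x=\|u(x)\|_x\qquad\text{for $\mu$-a.e.\ }x.
\]
The map $b\mapsto b(\Phi)$ is linear and each $\T_x$ is Hilbert, so (D4) applies.
\end{proof}

\section{Upper gradients that do not depend on the measure}

In this section $\Z$ is a compact metric space and $p\in(1,\infty)$ is fixed. Let $F$ be Lipschitz and $\lambda>0$. We call a Borel set $A\subset\Z$ \emph{$(F,\lambda)$-slow} if every curve $\gamma$ in $\Z$ satisfies
\[
|(F\circ\gamma)'_t|\le\lambda|\dot\gamma_t|\qquad\text{for a.e.\ }t\in\gamma^{-1}(A).
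\]
A countable union of $(F,\lambda)$-slow sets is $(F,\lambda)$-slow.

\begin{lemma}[Covering by slow sets]\label{le:cover}
Let $F_1,\dots,F_k$ be Lipschitz functions on $\Z$, and let $\lambda_1,\dots,\lambda_k>0$. Suppose that for every finite Borel measure $\mu$ on $\Z$ we have
\begin{equation}\label{eq:incomp}
\mu\big(\{|DF_j|_\mu\ge\lambda_j\text{ for all }j\}\big)=0.
\end{equation}
Then $\Z=A_1\cup\dots\cup A_k$, where each $A_j$ is $(F_j,\lambda_j)$-slow.
\end{lemma}
\begin{proof}
\textsc{Step 1: compact families.} Consider pairs $(\gamma,\sigma)$, where $\gamma:[0,1]\to\Z$ is $1$-Lipschitz and $\sigma\le\mathcal L^1$ is a non-negative measure on $[0,1]$. Let $\mathcal C_j$ be the set of pairs such that
\begin{equation}\label{eq:cone}
F_j(\gamma_t)-F_j(\gamma_s)\ge\lambda_j(t-s)\qquad\text{for all }s<t\text{ in }\spt\,\sigma.
\end{equation}
We use uniform convergence for $\gamma$ and weak convergence for $\sigma$. If $\sigma_n\to\sigma$, then each point of $\spt\,\sigma$ is a limit of points of $\spt\,\sigma_n$. Hence \eqref{eq:cone} is a closed condition, and $\mathcal C_j$ is compact by the Arzel\`a--Ascoli theorem. The map $(\gamma,\sigma)\mapsto\gamma_*\sigma$ is weakly continuous, so
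\[
\mathcal M_j:=\Big\{\int\gamma_*\sigma\,\d\ppi(\gamma,\sigma)\,:\,\ppi\text{ is a probability measure on }\mathcal C_j\Big\}
\]
is a convex and weakly compact set of measures on $\Z$.

\textsc{Step 2: no common part.} Take $\nu_j=\int\gamma_*\sigma\,\d\ppi_j\in\mathcal M_j$ for $j=1,\dots,k$, and put
\[
\mu:=\sum_j\int\gamma_*\big(\mathcal L^1|_{[0,1]}\big)\,\d\ppi_j.
\]
Then $\nu_j=w_j\mu$ for some densities $0\le w_j\le1$. We claim that $\min_jw_j=0$ $\mu$-a.e.

Fix $j$ and a Borel representative $\rho$ of $|DF_j|_\mu$. By (S3), there are Lipschitz functions $f_n$ with $f_n\to F_j$ and $\lipa f_n\to\rho$ in $L^1(\mu)$. By the definition of $\mu$, along a subsequence we have
\[
f_n\circ\gamma\to F_j\circ\gamma,\qquad(\lipa f_n)\circ\gamma\to\rho\circ\gamma\qquad\text{in }L^1(0,1)
\]
for $\ppi_j$-a.e.\ $(\gamma,\sigma)$. The bound $|(f_n\circ\gamma)'|\le(\lipa f_n)\circ\gamma$ passes to the limit in distributions, so $|(F_j\circ\gamma)'|\le\rho\circ\gamma$ a.e.

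On the other hand, \eqref{eq:cone} gives $(F_j\circ\gamma)'\ge\lambda_j$ $\sigma$-a.e. Hence $\rho\ge\lambda_j$ $\nu_j$-a.e., that is, $\mu$-a.e.\ on $\{w_j>0\}$. The claim now follows from \eqref{eq:incomp}.

\textsc{Step 3: minimax.} Let $\mathcal H$ be the convex set of continuous partitions of unity $h=(h_1,\dots,h_k)$ on $\Z$. Every Borel partition of unity is an $L^1(\mu)$-limit of elements of $\mathcal H$. So, in the notation of Step 2,
\[
\inf_{h\in\mathcal H}\sum_j\int h_j\,\d\nu_j=\int\min_jw_j\,\d\mu=0.
\]
The sum on the left is affine and continuous in each of the variables $h$ and $(\nu_j)_j$, and $\prod_j\mathcal M_j$ is convex and compact. The minimax theorem \cite{Sion} therefore gives
\[
\inf_{h\in\mathcal H}\sum_j\max_{\nu\in\mathcal M_j}\int h_j\,\d\nu=0.
\]
Choose $h^n\in\mathcal H$ such that $\int h^n_j\,\d\nu\le2^{-n}$ for all $j$ and all $\nu\in\mathcal M_j$, and set
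\[
A_j:=\Big\{x\in\Z\,:\,\sum_nh_j^n(x)=\infty\Big\}.
\]
These Borel sets cover $\Z$, because $\sum_jh^n_j=1$. Moreover, $\gamma_*\sigma(A_j)=0$ for every $(\gamma,\sigma)\in\mathcal C_j$.

\textsc{Step 4: the sets are slow.} Let $\gamma:[0,1]\to\Z$ be $1$-Lipschitz. For integers $0\le i<m$, let $E_{m,i}$ be the closed set of those $t\in[\frac im,\frac{i+1}m]$ such that
\[
F_j(\gamma_s)-F_j(\gamma_t)\ge\lambda_j(s-t)\qquad\text{for all }s\in[t,t+\tfrac1m]\cap[0,1].
\]
Then $(\gamma,\mathcal L^1|_{E_{m,i}})\in\mathcal C_j$, so $E_{m,i}\cap\gamma^{-1}(A_j)$ is negligible. Every $t$ with $(F_j\circ\gamma)'_t>\lambda_j$ lies in some $E_{m,i}$. Hence $(F_j\circ\gamma)'\le\lambda_j$ a.e.\ on $\gamma^{-1}(A_j)$.

Now split an arbitrary curve into arcs of length at most $1$. Parametrize each arc by arclength, in both directions, and extend it to $[0,1]$ by a constant. Applying the last inequality to these curves shows that $A_j$ is $(F_j,\lambda_j)$-slow.
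\end{proof}

\begin{theorem}[Selection of upper gradients]\label{thm:select}
Let $(F_i)_{i\in I}$ be a countable family of Lipschitz functions on $\Z$, and let $S\subset[0,\infty)^I$ be non-empty and compact. Suppose that, for every finite Borel measure $\mu$ on $\Z$ and $\mu$-a.e.\ $x$, there is $s\in S$ such that $|DF_i|_\mu(x)\le s_i$ for all $i$.

Then there is a Borel map $\rho:\Z\to S$ such that $\rho_i$ is an upper gradient of $F_i$ for every $i$.
\end{theorem}
\begin{proof}
Call a finite family $(i_1,\lambda_1),\dots,(i_k,\lambda_k)$ in $I\times\Q_{>0}$ \emph{forbidden} if no $s\in S$ satisfies $s_{i_j}\ge\lambda_j$ for all $j$. By assumption, \eqref{eq:incomp} holds for every forbidden family. Lemma \ref{le:cover} thus assigns to each such family a cover of $\Z$ by $(F_{i_j},\lambda_j)$-slow sets.

There are countably many forbidden families. Let $N_{i,\lambda}$ be the union of all the sets that have been assigned to the pair $(i,\lambda)$. It is $(F_i,\lambda)$-slow. For $x\in\Z$ define the compact set
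\[
S_x:=\big\{s\in S\,:\,s_i\ge\lambda\text{ for every $(i,\lambda)\in I\times\Q_{>0}$ with }x\notin N_{i,\lambda}\big\}.
\]
Suppose that $S_x$ is empty. By compactness, finitely many pairs $(i_j,\lambda_j)$ with $x\notin N_{i_j,\lambda_j}$ form a forbidden family. This is impossible, because the sets $N_{i_j,\lambda_j}$ of a forbidden family cover $\Z$.

So $\{(x,s):s\in S_x\}$ is a Borel subset of $\Z\times S$ with non-empty compact sections. By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}, it contains the graph of a Borel map $\rho$.

Let $\gamma$ be a curve. For a.e.\ $t$, the following holds for all $(i,\lambda)$ at once: if $|(F_i\circ\gamma)'_t|>\lambda|\dot\gamma_t|$, then $\gamma_t\notin N_{i,\lambda}$, and hence $\rho_i(\gamma_t)\ge\lambda$. Therefore $|(F_i\circ\gamma)'_t|\le\rho_i(\gamma_t)|\dot\gamma_t|$ for a.e.\ $t$.
\end{proof}

\section{Proof of the main result in the compact case}

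We state the construction of the Riemannian metric in a local form, which will be used again in the next section.

\begin{proposition}[Construction of the metric]\label{prop:constr}
Let $p\in(1,\infty)$. Let $\Y$ be a separable metric space in which every point has a compact neighbourhood with property $({\rm H}_p)$. Then for every dense sequence $(y_n)\subset\Y$ there is a Borel map $G:\Y\to\mathcal G$ that satisfies the hypothesis of Lemma \ref{le:corr}.
\end{proposition}
\begin{proof}
Let $\Z\subset\Y$ be compact with property $({\rm H}_p)$. For $c\in c_{00}(\Q)$, let $F_c$ be the restriction of $\sum_nc_n\dist_{y_n}$ to $\Z$.

Let $\mu$ be a finite measure on $\Z$. For $\mu$-a.e.\ $x$, the non-negative function $c\mapsto|DF_c|_\mu^2(x)$ satisfies the parallelogram identity on the $\Q$-vector space $c_{00}(\Q)$. By polarization, it is the quadratic form of a positive semidefinite matrix. The diagonal entries of this matrix are at most $1$. Raising them to $1$ gives an element $G\in\mathcal G$ with $|DF_c|_\mu(x)\le G(c)^{1/2}$ for all $c$.

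The map $G\mapsto(G(c)^{1/2})_{c\in c_{00}(\Q)}$ is a homeomorphism of $\mathcal G$ onto a compact set $S$. Theorem \ref{thm:select} then provides a Borel map $G^\Z:\Z\to\mathcal G$ such that $G^\Z(c)^{1/2}$ is an upper gradient of $F_c$ in $\Z$, for every $c$.

Finally, cover $\Y$ by the interiors $U_i$ of countably many such sets $\Z_i$, and put $G:=G^{\Z_i}$ on $U_i\setminus\bigcup_{j<i}U_j$. For any curve $\gamma$, the set $\gamma^{-1}(U_i)$ is a countable union of compact intervals that $\gamma$ maps into $\Z_i$. So $G$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for compact spaces]
Suppose that $\Y$ has $({\rm H}_p)$ for some $p$. Given $y,z\in\Y$, choose a dense sequence with $y_1=y$ and $y_2=z$. Proposition \ref{prop:constr} and Lemma \ref{le:corr} give a Borel Riemannian metric and a function $\theta$ satisfying \eqref{eq:angles}. These properties pass to compact subsets, so (2) and (3) hold.

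Suppose that (2) holds. By Lemma \ref{le:sphere}, the functions $(a^2+b^2\pm2ab\cos\theta)^{1/2}$ are upper gradients of $a\,\dist_y\pm b\,\dist_z$. Their squares add up to $2a^2+2b^2$. By (S1), inequality \eqref{eq:test} holds for every $\mu$ and $p$, and Lemma \ref{le:test} gives $({\rm H}_p)$ for every $p$.

Finally, (3) implies (1) by Proposition \ref{prop:der}, and (1) is $({\rm H}_2)$.
\end{proof}

\section{The non-compact case}

\begin{lemma}[Reduction to compact sets]\label{le:compact}
A complete metric space has property $({\rm H}_p)$ if and only if all its compact subsets do.
\end{lemma}
\begin{proof}
Only the `if' part needs a proof. Fix $\mu$ and $f\in W^{1,p}(\Y,\sfd,\mu)$. For a compact set $\Z$, a test plan for $\mu|_\Z$ is also a test plan for any larger measure. Hence $f\in W^{1,p}(\Z,\sfd,\mu|_\Z)$. The functions $\rho_\Z:=|Df|_{\mu|_\Z}$, extended by zero, increase with $\Z$ and are bounded by $|Df|_\mu$. Let $\rho$ be their essential supremum, which is attained along an increasing sequence of compact sets. We claim that $\rho=|Df|_\mu$.

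Let $\ppi$ be a test plan for $\mu$, and let $\Gamma$ be a compact set of paths with $\ppi(\Gamma)>0$. The union $\Z$ of their images is compact, and $\ppi|_\Gamma/\ppi(\Gamma)$ is a test plan for $\mu|_\Z$. So the inequality defining $|Df|$ holds with $\rho_\Z$, and hence with $\rho$, for $\ppi$-a.e.\ $\gamma\in\Gamma$. Since $\ppi$ is Radon, the claim follows.

Given $f$ and $g$, choose one increasing sequence $(\Z_n)$ that works for $f$, $g$, $f+g$ and $f-g$. Write \eqref{eq:par} for $\mu|_{\Z_n}$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in general]
Conditions (2) and (3) concern only compact subsets. By Lemma \ref{le:compact}, so do (1) and (4). The statement therefore follows from the compact case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Proposition \ref{prop:constr} with $p=2$ and Lemma \ref{le:corr} give the Riemannian metric. By Proposition \ref{prop:der}, the linear map $b\mapsto b(\Phi)$ preserves pointwise norms on $\Der$. By (D4) and the completeness of the fibres, it extends to $L^2(\T\Y;\mu)$.
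\end{proof}

\begin{corollary}[Locality]\label{cor:local}
A complete metric space in which every point has a closed UIH neighbourhood is UIH.
\end{corollary}
\begin{proof}
Every compact subset satisfies the hypothesis of Proposition \ref{prop:constr} with $p=2$. By Lemma \ref{le:corr}, it carries a Borel Riemannian metric.
\end{proof}

\section{Applications}

\subsection{Locally $\Cat$ spaces}\label{se:cat}
We first show how the theorem of \cite{DGPS} follows from criterion (2). By Corollary \ref{cor:local}, we may assume that $\Y$ is a complete $\Cat$ space, with diameter less than $\pi/(2\sqrt\kappa)$ if $\kappa>0$. For $x\notin\{y,z\}$ let $\theta(x):=\angle_x(y,z)$ be the Alexandrov angle, and put $\theta(y)=\theta(z):=0$. We use the upper semicontinuity of the angle, the triangle inequality for angles and the first variation formula \cite[Chapters I.1 and II.3]{BH}. In particular, $\theta$ is Borel.

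Let $\gamma$ be a curve and $D$ a countable dense subset of its image. For a.e.\ $t$ with $|\dot\gamma_t|>0$, the point $x:=\gamma_t$ lies outside $D\cup\{y,z\}$, and $\inf_{w\in D}\alpha_w(t)=0$ by \eqref{eq:speed}. Given $\eps>0$, pick $w\in D$ with $\alpha_w(t)<\eps$, and let $\xi$ be the unit speed geodesic from $x$ to $w$.

As $h\downarrow0$, the comparison angle at $x$ between $\gamma_{t+h}$ and $w$ tends to $\alpha_w(t)$. With $s:=\sfd(x,\gamma_{t+h})$, the $\Cat$ inequality then gives $\sfd(\gamma_{t+h},\xi_s)\le\eps s+o(s)$. By the first variation formula,
\[
|\cos\alpha_y(t)-\cos\angle_x(y,w)|\le\eps,\qquad|\cos\alpha_z(t)-\cos\angle_x(z,w)|\le\eps.
\]
Apply the triangle inequality for angles to $y,z,w$ and let $\eps\downarrow0$. This gives $|\alpha_y-\alpha_z|\le\theta(x)\le\alpha_y+\alpha_z$. Reversing $\gamma$ replaces each $\alpha$ by $\pi-\alpha$, which gives the remaining inequality in \eqref{eq:angles}.

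\subsection{$\RCD(K,\infty)$ spaces}
Let $(\Y,\sfd,\mm)$ be an $\RCD(K,\infty)$ space with full support. We need the following facts from \cite[Section 6]{AGS14}, extended to $\sigma$-finite measures in \cite{AGMR}.

The heat flow has a pointwise version ${\sf h}_tf(x)=\int f\,\d p_{t,x}$. Here $p_{t,x}\ll\mm$ are probability measures that converge weakly to $\delta_x$ as $t\downarrow0$, for every $x$. If $f$ is Lipschitz with bounded support, then ${\sf h}_tf$ is Lipschitz, and the pointwise Bakry--\'Emery estimate holds:
\begin{equation}\label{eq:BE}
e^{-Kt}\big({\sf h}_t(|Df|_\mm^2)\big)^{1/2}\quad\text{is an upper gradient of }{\sf h}_tf\text{ on }\Y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}\,{\rm(a)}]
Let $\mu$ be a finite measure on a compact set $\Z\subset\Y$. Fix $y,z\in\Z$, $a,b>0$ and $R>{\rm diam}\,\Z$, and put $f:=a(R-\dist_y)^+$ and $g:=b(R-\dist_z)^+$.

Let $\rho_\pm$ be the upper gradients of ${\sf h}_t(f\pm g)$ given by \eqref{eq:BE}. Since $(\Y,\sfd,\mm)$ is infinitesimally Hilbertian and $p_{t,x}\ll\mm$, at \emph{every} point we have
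\[
\rho_+^2+\rho_-^2=2e^{-2Kt}\,{\sf h}_t\big(|Df|_\mm^2+|Dg|_\mm^2\big)\le e^{-2Kt}(2a^2+2b^2).
\]
By (S1), the same bound holds $\mu$-a.e.\ for $|D{\sf h}_t(f+g)|_\mu^2+|D{\sf h}_t(f-g)|_\mu^2$. As $t\downarrow0$, the functions ${\sf h}_t(f\pm g)$ converge to $f\pm g$ pointwise and boundedly, hence in $L^2(\mu)$. So \eqref{eq:lsc} yields \eqref{eq:test} on $\Z$ with $p=2$. Lemmas \ref{le:test} and \ref{le:compact} conclude the proof.
\end{proof}

\subsection{Wasserstein spaces}
Let $\Y$ be complete and separable. For a bounded Lipschitz function $h$ on $\Y$, put $h^\star(\nu):=\int h\,\d\nu$. As in \cite{FSS}, we approximate the Wasserstein distance by means of such functions. The base has no smooth structure here, so we regularize the Kantorovich potentials through the entropic formulation of semi-discrete transport, for which see \cite{GCPB}.

\begin{lemma}[Approximation of the transport cost]\label{le:entropic}
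Let $\sigma=\sum_{j=1}^m\sigma_j\delta_{y_j}$ be a probability measure with all $\sigma_j>0$, and let $R,\eta>0$. Denote by $T_R(\nu)$ the optimal transport cost between $\nu$ and $\sigma$ for the cost function $(\sfd\wedge R)^2$.

Then there is a finite set $\mathcal F$ of bounded Lipschitz functions on $\Y$ such that $E:=\max_{\varphi\in\mathcal F}\varphi^\star$ satisfies $T_R-\eta\le E\le T_R$ and
\begin{equation}\label{eq:slope}
\int(\lipa\varphi)^2\,\d\nu\le4(E(\nu)+\eta)\qquad\text{whenever }\varphi\in\mathcal F\text{ and }\varphi^\star(\nu)=E(\nu).
\end{equation}
\end{lemma}
\begin{proof}
Put $\eps:=\eta/(1+\log m)$ and $c_j:=(\dist_{y_j}\wedge R)^2$. For $\psi\in\R^m$ define
\[
\varphi_\psi:=-\eps\log\sum_je^{(\psi_j-c_j)/\eps},\qquad p_j:=e^{(\psi_j-c_j+\varphi_\psi)/\eps},\qquad J_\nu(\psi):=\varphi_\psi^\star(\nu)+\sum_j\sigma_j\psi_j.
\]
Then $\sum_jp_j=1$ and $\partial_jJ_\nu=\sigma_j-\int p_j\,\d\nu$. The Hessian of $J_\nu$ equals $-\eps^{-1}\int({\rm diag}\,p-p\otimes p)\,\d\nu$, so its norm is at most $1/\eps$. Moreover,
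\begin{equation}\label{eq:soft}
\sum_jp_j(c_j-\psi_j)-\eps\log m\le\sum_jp_j(c_j-\psi_j)+\eps\sum_jp_j\log p_j=\varphi_\psi\le\min_j(c_j-\psi_j).
\end{equation}
By \eqref{eq:soft} and Kantorovich duality, $M(\nu):=\sup J_\nu$ satisfies $T_R-\eps\log m\le M\le T_R$.

The chain rule gives $\lipa\varphi_\psi\le2\sum_jp_j\sqrt{c_j}$, and hence $(\lipa\varphi_\psi)^2\le4\sum_jp_jc_j$. Integrating and using \eqref{eq:soft}, we obtain
\begin{equation}\label{eq:stat}
\int(\lipa\varphi_\psi)^2\,\d\nu\le4\big(J_\nu(\psi)-\psi\cdot\nabla J_\nu(\psi)+\eps\log m\big).
\end{equation}

The function $J_\nu$ does not change when a constant is added to all the $\psi_j$. On the hyperplane $H:=\{\sum_j\sigma_j\psi_j=0\}$ we have $J_\nu(\psi)=\varphi_\psi^\star(\nu)\le R^2-\max_j\psi_j$, while $J_\nu(0)\ge-\eps\log m$. Hence $M(\nu)$ is attained in a ball $B\subset H$, centred at $0$, whose radius $r$ does not depend on $\nu$.

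Let $\Psi$ be a finite $\delta$-net of $B$, and put $\mathcal F:=\{\varphi_\psi:\psi\in\Psi\}$. The bound on the Hessian gives $0\le M-E\le\delta^2/(2\eps)$. It also gives
\[
M(\nu)\ge J_\nu\big(\psi+\eps\nabla J_\nu(\psi)\big)\ge J_\nu(\psi)+\tfrac\eps2|\nabla J_\nu(\psi)|^2\qquad\forall\psi.
\]
So any $\psi\in\Psi$ with $J_\nu(\psi)=E(\nu)$ satisfies $|\nabla J_\nu(\psi)|\le\delta/\eps$. Choose $\delta$ so small that $\delta^2/(2\eps)\le\eps$ and $r\delta/\eps\le\eps$. Then $T_R-\eta\le E\le T_R$, and \eqref{eq:slope} follows from \eqref{eq:stat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}\,{\rm(b)}]
The map $x\mapsto\delta_x$ embeds $\Y$ isometrically in $\Prob_2(\Y)$, which gives one implication. For the other, suppose that $\Y$ is UIH. Let $\mm$ be a finite measure on a compact set $\mathcal Z\subset\Prob_2(\Y)$, and put $\mu:=\int\nu\,\d\mm(\nu)$, a finite measure on $\Y$. By Lemmas \ref{le:test} and \ref{le:compact}, it suffices to verify \eqref{eq:test} on $(\mathcal Z,W_2,\mm)$ with $p=2$.

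\textsc{Step 1: linear functions.} Let $h$ be bounded and Lipschitz. Put $L(x,y):=|h(x)-h(y)|/\sfd(x,y)$ for $x\neq y$, and $L(x,x):=\lipa h(x)$. Then $L$ is bounded and upper semicontinuous. If $\beta$ is an optimal plan between $\nu'$ and $\nu''$, then
\[
|h^\star(\nu')-h^\star(\nu'')|\le W_2(\nu',\nu'')\,\|L\|_{L^2(\beta)}.
\]
As $\nu',\nu''\to\nu$, the plans $\beta$ converge weakly to $({\rm id},{\rm id})_*\nu$. Hence $\lipa h^\star(\nu)\le\|\lipa h\|_{L^2(\nu)}$.

Apply this bound to the approximations $h_n$ of $h$ given by (S3) in $(\Y,\sfd,\mu)$. By the definition of $\mu$, we have $h_n^\star\to h^\star$ and $\|\lipa h_n\|_{L^2(\nu)}\to\||Dh|_\mu\|_{L^2(\nu)}$ in $L^2(\mm)$, as functions of $\nu$. So (S2) gives
\[
|Dh^\star|_\mm^2(\nu)\le\int|Dh|_\mu^2\,\d\nu\qquad\text{for $\mm$-a.e.\ }\nu.
\]
Since $(\Y,\sfd,\mu)$ is infinitesimally Hilbertian, for bounded Lipschitz $h,k$ and $\mm$-a.e.\ $\nu$ we get
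\begin{equation}\label{eq:linear}
|D(h^\star+k^\star)|_\mm^2(\nu)+|D(h^\star-k^\star)|_\mm^2(\nu)\le2\int(\lipa h)^2\,\d\nu+2\int(\lipa k)^2\,\d\nu.
\end{equation}

\textsc{Step 2: distance functions.} Let $\sigma$ and $\tilde\sigma$ be finitely supported, and let $E$ and $\tilde E$ be the corresponding functions from Lemma \ref{le:entropic}. Put $V:=(E+2\eta)^{1/2}$ and $\tilde V:=(\tilde E+2\eta)^{1/2}$. These functions are Lipschitz and bounded away from zero.

Partition $\mathcal Z$ into finitely many Borel sets, on each of which $E=\varphi^\star$ and $\tilde E=\tilde\varphi^\star$ for fixed $\varphi,\tilde\varphi$. We compute in the cotangent module of $(\mathcal Z,W_2,\mm)$, see \cite[Section 2.2]{Gig18}. On each set of the partition, locality and the chain rule give $\d V=\d\varphi^\star/(2V)$ and $\d\tilde V=\d\tilde\varphi^\star/(2\tilde V)$. On the same set, \eqref{eq:linear} and \eqref{eq:slope} give
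\[
|s\,\d\varphi^\star+\tilde s\,\d\tilde\varphi^\star|^2+|s\,\d\varphi^\star-\tilde s\,\d\tilde\varphi^\star|^2\le8s^2V^2+8\tilde s^2\tilde V^2\qquad\mm\text{-a.e.}
\]
for all constants $s,\tilde s$. By approximation with simple functions, this extends to bounded Borel functions $s,\tilde s$. Taking $s=a/(2V)$ and $\tilde s=b/(2\tilde V)$, we obtain
\[
|D(aV+b\tilde V)|_\mm^2+|D(aV-b\tilde V)|_\mm^2\le2a^2+2b^2\qquad\mm\text{-a.e.\ on }\mathcal Z.
\]
Let first $\eta\downarrow0$ and then $R\uparrow\infty$. Then $V\to W_2(\cdot,\sigma)$ and $\tilde V\to W_2(\cdot,\tilde\sigma)$ pointwise and boundedly on $\mathcal Z$. By \eqref{eq:lsc}, the inequality passes to these limits. Finitely supported measures are dense in $\Prob_2(\Y)$, so one more application of \eqref{eq:lsc} proves \eqref{eq:test}.
\end{proof}

\subsection{Products and length-preserving maps}
\begin{proof}[Proof of Theorem \ref{main2}\,{\rm(c)}]
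Let $\Z$ be a compact subset of the $\ell^2$-product of pointed UIH spaces $\Y_i$. By Theorem \ref{main}, the projection of $\Z$ to $\Y_i$ carries a Borel Riemannian metric $(\Phi_i,G_i)$. Use all the $\Phi_i$ together as coordinates on $\Z$, with the block diagonal matrix whose blocks are the $G_i$. The square of the resulting norm is the sum of the squared norms of the components. A curve $\gamma=(\gamma^i)_i$ satisfies $|\dot\gamma_t|^2=\sum_i|\dot\gamma^i_t|^2$ a.e., so \eqref{eq:riem} holds on $\Z$.

Next, let $F:\Y'\to\Y$ be Lipschitz and length-preserving, with $\Y'$ complete and $\Y$ UIH. Let $\Z\subset\Y'$ be compact, and let $(\Phi,G)$ be a Borel Riemannian metric on $F(\Z)$. The curves $\gamma$ and $F\circ\gamma$ have the same speed a.e., so $(\Phi\circ F,G\circ F)$ is a Borel Riemannian metric on $\Z$.

In both cases the conclusion follows from the implication $(3)\Rightarrow(1)$.
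\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G.~Alberti, M.~Cs\"ornyei and D.~Preiss, \emph{Differentiability of Lipschitz functions, structure of null sets, and other problems}, Proceedings of the ICM 2010, vol.~III.

\bibitem{AM} G.~Alberti and A.~Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016).

\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino and T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AGS13} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013).

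\bibitem{AGS14} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{Bate} D.~Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. 28 (2015).

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{DGPS} S.~Di Marino, N.~Gigli, E.~Pasqualetto and E.~Soultanis, \emph{Infinitesimal Hilbertianity of locally $\Cat$-spaces}, J. Geom. Anal. 31 (2021). Numbering refers to the arXiv version of December 2018.

\bibitem{FSS} M.~Fornasier, G.~Savar\'e and G.~E.~Sodini, \emph{Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces}, J. Funct. Anal. 285 (2023).

\bibitem{GCPB} A.~Genevay, M.~Cuturi, G.~Peyr\'e and F.~Bach, \emph{Stochastic optimization for large-scale optimal transport}, Adv. Neural Inf. Process. Syst. 29 (2016).

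\bibitem{Gig15} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem{Gig18} N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{HM} B.-X.~Han and A.~Mondino, \emph{Angles between curves in metric measure spaces}, Anal. Geom. Metr. Spaces 5 (2017).

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LLP} E.~Le Donne, D.~Lu\v ci\'c and E.~Pasqualetto, \emph{Universal infinitesimal Hilbertianity of sub-Riemannian manifolds}, Potential Anal. 59 (2023).

\bibitem{LP} D.~Lu\v ci\'c and E.~Pasqualetto, \emph{Infinitesimal Hilbertianity of weighted Riemannian manifolds}, Canad. Math. Bull. 63 (2020).

\bibitem{LS} A.~Lytchak and E.~Soultanis, \emph{Infinitesimally Euclidean metric surfaces}, arXiv:2610.24626.

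\bibitem{Mon} A.~Mondino, \emph{A new notion of angle between three points in a metric space}, J. Reine Angew. Math. 706 (2015).

\bibitem{NPS} J.~N\'u\~nez-Zimbr\'on, E.~Pasqualetto and E.~Soultanis, \emph{Spaces with Riemannian curvature bounds are universally infinitesimally Hilbertian}, arXiv:2508.05483.

\bibitem{PS} E.~Paolini and E.~Stepanov, \emph{Structure of metric cycles and normal one-dimensional currents}, J. Funct. Anal. 264 (2013).

\bibitem{Rai} J.~Rainwater, \emph{A note on the preceding paper}, Duke Math. J. 36 (1969).

\bibitem{Ryb} V.~Ryborz, \emph{The infinitesimal structure of manifolds with non-continuous Riemannian metrics}, arXiv:2507.14726.

\bibitem{Sion} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958).

\end{thebibliography}

\end{document}
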